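\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pa}{\partial}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}

\title[The sharp range of capillary rigidity]{The sharp range of rigidity for critical points of the capillary functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
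We determine the contact angles for which Alexandrov's theorem holds for volume-preserving critical points of the capillary energy in a half-space of $\R^{n+1}$, $n\ge2$, among sets of finite perimeter and finite volume. For every angle in $[90^\circ,180^\circ)$, each critical point is a finite union of balls and spherical caps, with no further hypothesis. For every angle in $(0^\circ,90^\circ)$, we construct bounded critical points that are not of this form.
\end{abstract}

\maketitle

\section{Introduction}

In Gauss' model, a weightless liquid that occupies a region $E$ of the half-space $H:=\{x_{n+1}>0\}\subset\R^{n+1}$ and rests on the solid $\pa H$ has energy
\[
\mathcal E_\omega(E):=P(E;H)-\omega P(E;\pa H),\qquad \omega=\cos\theta\in(-1,1).
\]
The solid is hydrophobic if $\omega\le0$ and hydrophilic if $\omega>0$. A set $E$ of finite perimeter and finite volume is critical under volume-preserving diffeomorphisms of $\overline H$ when, for some $\lambda>0$,
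\begin{equation}\label{e:crit}
\int_{\pa^*E\cap H}\dv_E X-\omega\int_{\pa^*E\cap\pa H}\dv_{\pa H}X=\lambda\int_{\pa^*E\cap H}X\cdot\nu_E
\end{equation}
for all $X\in C^1_c(\overline H;\R^{n+1})$ tangent to $\pa H$. Here $\pa^*E$ is the reduced boundary, $\nu_E$ is the outer normal, and the divergences are tangential. Balls in $H$ of radius $n/\lambda$ satisfy \eqref{e:crit}. So do \emph{$\theta$-caps} of that radius, that is, intersections with $H$ of balls meeting $\pa H$ at the interior angle $\theta$. In this paper we decide when these generate all solutions.

The first result covers the whole hydrophobic regime.

\begin{theorem}\label{t:rigid}
Let $n\ge1$ and $\omega\in(-1,0]$. If $E\subset H$ has finite perimeter and finite volume and satisfies \eqref{e:crit}, then, up to a null set, $E$ is a finite disjoint union of balls and $\theta$-caps of radius $n/\lambda$.
\end{theorem}

The second shows that this range cannot be enlarged by a single value of $\omega$.

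\begin{theorem}\label{t:counter}
Let $n\ge2$ and $\omega\in(0,1)$. There is a bounded open set $E\subset H$ of finite perimeter that satisfies \eqref{e:crit} and has a nonconvex connected component. In particular, the conclusion of Theorem~\ref{t:rigid} fails. The set $E$ has finitely many components, and the free surface of each is a graph, smooth in $H$ and $C^1$ up to $\pa H$.
\end{theorem}

Thus, for $n\ge2$, \emph{rigidity among sets of finite perimeter holds if and only if $\omega\le0$.}

For smooth drops, rigidity holds for all $\omega$ by the work of Wente \cite{Wen}. Xia and Zhang \cite{XZ} allowed an $\cH^{n-1}$-null singular set, provided the contact line is smooth. In the absence of a substrate, the theorem for arbitrary sets of finite perimeter is due to Delgadino and Maggi \cite{DM}; see also \cite{DKS}. The closest work is that of De Rosa, Neumayer and Resende \cite{DNR}, who proved Theorem~\ref{t:rigid} for $\omega\in(-1/2,0]$. For $\omega\in(-1,-1/2]$ they assume in addition that $\cH^n(T_E)=0$, where
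\[
T_E:=\overline{\pa^*E\cap H}\cap\pa^*E\cap\pa H .
\]
They also show, by means of a stationary cone, that their local argument breaks down for $\omega>0$ \cite[Section 5.1]{DNR}, and they leave the hydrophilic regime open.

\begin{remark}
The sets in Theorem~\ref{t:counter} consist of several droplets that touch along parts of their contact lines. In $\R^3$ there is an explicit example with two droplets for every $\theta\le60^\circ$; see Section~\ref{ss:explicit}. We do not treat anisotropic energies, nor the case $n=1$, $\omega>0$.
\end{remark}

\subsection{Discussion of the proofs}
Like \cite{XZ,DNR}, we prove rigidity by the Heintze--Karcher argument of Montiel and Ros \cite{MR}, in the capillary form of Jia, Wang, Xia and Zhang \cite{JWXZ}. From \cite{DNR} we take the idea of establishing Young's law, by blow-up, only at points where $E$ is touched from inside. The obstruction left in \cite{DNR} is that the free surface might accumulate, with vanishing density, on a large part of the wetted region. Upper semicontinuity of the density excludes this only for $\omega>-1/2$. We exclude it by using the sign of the mean curvature instead.

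\begin{theorem}\label{t:density}
Let $\omega\in(-1,1)$, and let $E\subset H$ have finite perimeter and finite volume and satisfy \eqref{e:crit}. Let $\Gamma_1$ be the set of $p\in\overline{\pa^*E\cap H}\cap\pa H$ such that $|B_\rho(p)\cap H\setminus E|=o(\rho^{n+1})$ as $\rho\to0$. Then
\[
\limsup_{\rho\to0}\rho^{-n}P(E;H\cap B_\rho(p))>0\qquad\text{for every }p\in\Gamma_1 .
\]
Consequently $\cH^n(\Gamma_1)=0$, and in particular $\cH^n(T_E)=0$.
\end{theorem}

This is proved in Section~\ref{s:density}. In Sections~\ref{s:young} and~\ref{s:rigid} we deduce Theorem~\ref{t:rigid}, without relying on the results of \cite{DNR}.

The counterexamples rest on a simple observation. Where two droplets share a piece of contact line, \eqref{e:crit} requires their contact angles to be equal, but not to be equal to $\theta$. If $\theta<\pi/2$, the common angle can exceed $\theta$ without the droplets overlapping, and then they push on each other. A cylindrical droplet, by contrast, is under tension along its axis. We bend such a cylinder into a large ring and line its inner side with $N$ concentric rows of $k$ slightly compressed caps. The ring tends to shrink and the rows tend to expand, and for $1\ll N\ll k$ the two effects can be balanced.

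Balancing of forces is familiar from the gluing constructions of Kapouleas \cite{Kap}. Here there are no necks, and each contact is governed by a thin obstacle problem. That problem arises in a similar way for a drop pinned by an obstacle in the work of De Philippis, Fusco and Morini \cite{DFM}. Section~\ref{s:load} describes how one droplet responds to a load on its contact line, Section~\ref{s:contact} solves the contact problem, and Section~\ref{s:counter} assembles the pieces by Schauder's fixed point theorem.

\section{Preliminaries}

We write $e:=e_{n+1}$ and $x=(x',z)$ with $z=x_{n+1}$. The mean curvature is the sum of the principal curvatures $\kappa_i$, and is positive for balls. By scaling we always take $\lambda=n$. Then \eqref{e:crit} says that the first variation $\delta\cF(E)[X]$ of
\[
\cF(E):=\mathcal E_\omega(E)-n|E|
\]
vanishes for all $X$ tangent to $\pa H$.

\subsection{Critical sets}
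Let $E$ satisfy \eqref{e:crit}, with $0<|E|<\infty$, and set
\[
M:=\pa^*E\cap H,\qquad W:=\pa^*E\cap\pa H,\qquad \Sigma:=\overline M,\qquad \Gamma:=\Sigma\cap\pa H,\qquad \nu:=\nu_E .
\]
In $H$, the multiplicity one varifold of $M$ has bounded mean curvature. By the monotonicity formula and Allard's theorem \cite{All,Sim},
\begin{equation}\label{e:lower}
\cH^n(M\cap B_\rho(x))\ge c\rho^n\qquad\text{for }x\in\Sigma\cap H,\ \rho\le\min\{1,x_{n+1}\},
\end{equation}
$\cH^n((\Sigma\cap H)\setminus M)=0$, and $M$ is a smooth hypersurface of mean curvature $n$, relatively open in $\Sigma$. We choose the representative of $E$ that is a union of components of $H\setminus\Sigma$.

The normal bundle of $\Sigma$ in $H$ is
\[
\cN:=\{(a,u)\in(\Sigma\cap H)\times\mathbb S^n:\ B_s(a+su)\cap\Sigma=\emptyset\text{ for some }s>0\}.
\]
Santilli \cite[Section 3]{San} proved the following Lusin property. If an $n$-varifold in an open subset of $\R^{n+1}$ has bounded mean curvature and its support has $\sigma$-finite $\cH^n$ measure, then the part of the normal bundle of the support lying over any $\cH^n$-null set is $\cH^n$-null. Hence
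\begin{equation}\label{e:lusin}
\cH^n(\{(a,u)\in\cN:\ a\notin M\})=0 .
\end{equation}

\subsection{Droplets}
A \emph{droplet} is a set $K=\{x'\in\Omega,\ 0<z<f(x')\}$, where the \emph{base} $\Omega\subset\pa H$ is a bounded $C^1$ domain, and $f\in C^1(\overline\Omega)\cap C^\infty(\Omega)$ is positive in $\Omega$, vanishes on $\pa\Omega$ with nonzero gradient, and has a graph of bounded mean curvature $H_K$. Let $\theta_K$ be the contact angle, and call $p_K:=\omega-\cos\theta_K$ the \emph{pressure} on $\pa\Omega$. Applying the divergence theorem on $\{z>\epsilon\}$ and letting $\epsilon\to0$ gives, for $X$ tangent to $\pa H$,
\begin{equation}\label{e:fv}
\delta\cF(K)[X]=\int_{\pa K\cap H}(H_K-n)\,X\cdot\nu_K\,d\cH^n-\int_{\pa\Omega}p_K\,X\cdot\nu_\Omega\,d\cH^{n-1}.
\end{equation}

\begin{lemma}\label{l:glue}
Let $K_i$ be finitely many droplets of mean curvature $n$ with disjoint bases $\Omega_i$. Suppose that each $x\in\pa\Omega_i$ with $p_{K_i}(x)\ne0$ lies on $\pa\Omega_j$ for some $j\ne i$, and that $p_{K_j}(x)=p_{K_i}(x)$. Then $\bigcup_iK_i$ satisfies \eqref{e:crit}.
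\end{lemma}

\begin{proof}
The free surfaces are disjoint in $H$, so the first variations add. At most two disjoint $C^1$ domains share a boundary point, and their normals there are opposite. Thus the boundary terms in \eqref{e:fv} cancel in pairs.
\end{proof}

\subsection{The thin obstacle problem}
Let $B^+_\rho:=\{(\xi,\zeta)\in\R^{n-1}\times(0,\infty):|(\xi,\zeta)|<\rho\}$, and let $B'_\rho\subset\R^{n-1}$ be its flat face. Suppose that $U$ minimizes the Dirichlet energy in $B_1^+$ among functions that agree with $U$ on the spherical boundary and lie above $\phi$ on $B'_1$. Then, for $0<\alpha<1/2$,
\begin{equation}\label{e:signorini}
\|U\|_{C^{1,\alpha}(B^+_{1/2})}\le C(n,\alpha)\big(\|U\|_{L^\infty(B_1^+)}+\|\phi\|_{C^{1,\alpha}(B'_1)}\big).
\end{equation}
This is the local estimate of R\"uland and Shi \cite[Theorem 1(i)]{RS} for the Laplacian, after even reflection and subtraction of the obstacle. The bound is linear because the problem is invariant under $(U,\phi)\mapsto(cU,c\phi)$, $c>0$.

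\section{Positivity of the upper density}\label{s:density}

We slide spheres down onto $\Sigma$, as in the measure estimates of \cite{Sch,Sav}. The same computation shows that the height of $\Sigma$ grows at least quadratically, and that it decays faster than any power at a point of zero density.

\begin{proof}[Proof of Theorem~\ref{t:density}]
Let $p=0\in\Gamma_1$, and suppose that $\cH^n(M\cap B_\rho)=o(\rho^n)$. Put
\[
C_\rho:=\{|x'|\le\rho,\ 0\le z\le\rho\},\qquad m(\rho):=\max\{z:x\in\Sigma\cap C_\rho\}.
\]
We have $m(\rho)>0$ because $0\in\overline M$. By \eqref{e:lower}, $c\,m(\rho)^n\le\cH^n(M\cap B_{3\rho})$, so $m(\rho)=o(\rho)$. The connected set $C_\rho\cap\{z>m(\rho)\}$ misses $\Sigma$. As $0\in\Gamma_1$, it lies in $E$ for small $\rho$.

Let $R:=\rho^2/(16\,m(\rho))$, which exceeds $2\rho$ for small $\rho$. Choose $q\in\Sigma\cap C_{\rho/8}$ at height $m(\rho/8)$, and let
\[
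Y:=\{y\in\R^n:|y-q'|^2<R\,m(\rho/8)\},\qquad \phi_y(x'):=R-\sqrt{R^2-|x'-y|^2}.
\]
Note that $|y|<3\rho/8$ on $Y$, and that $|x'-y|^2/(2R)\le\phi_y(x')\le|x'-y|^2/R$.

For $y\in Y$, let $a$ maximize $z-\phi_y(x')$ on $\Sigma\cap C_\rho$. The value at $q$ is positive. Hence $a\in H$ and $|a'-y|^2<2R\,m(\rho)=\rho^2/8$, so $a$ is interior to $C_\rho$. The part of $C_\rho$ above the vertical translate of the graph of $\phi_y$ through $a$ misses $\Sigma$ and is joined to the top of $C_\rho$, so it lies in $E$. Thus a ball of radius $R$ touches $\Sigma$ at $a$, locally from inside $E$, and $y=(a+Ru)'$ with $(a,u)\in\cN$.

By \eqref{e:lusin}, for almost every $y\in Y$ we have $a\in M$. Then $u=-\nu(a)$ and $\kappa_i(a)\le1/R$ for all $i$. Since $\sum\kappa_i=n$, this forces $R\le1$, that is,
\begin{equation}\label{e:nondeg}
m(\rho)\ge\rho^2/16 .
\end{equation}
Moreover, at points of $M$ where all $\kappa_i\le1/R$, the map $a\mapsto(a-R\nu(a))'$ has Jacobian at most $\prod(1-R\kappa_i)\le(1-R)^n\le1$. The area formula gives
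\[
\cH^n(M\cap C_\rho)\ge\cH^n(Y)=c(n)\,\rho^n\Big(\frac{m(\rho/8)}{m(\rho)}\Big)^{n/2}.
\]
Therefore $m(\rho/8)/m(\rho)\to0$. Iterating, $m(8^{-i}\rho)\le100^{-i}m(\rho)$ for small $\rho$ and all $i$, which contradicts \eqref{e:nondeg}.

Finally, $\cH^n\res M$ has zero density at $\cH^n$-almost every point outside $M$. Hence $\cH^n(\Gamma_1)=0$.
\end{proof}

\section{Young's law at touching points}\label{s:young}

The next proposition sharpens, for balls, the viscosity form of Young's law in \cite{DNR}: points of $T_E$ are no longer exceptional, unless the ball itself is tangent to $\pa H$.

\begin{proposition}\label{p:young}
Let $\omega$ and $E$ be as in Theorem~\ref{t:rigid}. Let $G$ be an open ball with $\emptyset\ne G\cap H\subset E$, and let $p\in\pa G\cap\Gamma$. Then either $\nu_G(p)=-e$ or $\nu_G(p)\cdot e\ge\omega$.
\end{proposition}

\begin{proof}
Suppose not. We may assume that $p=0$ and $\nu_G(0)=\sin\eta\,e_n-\cos\eta\,e$, where $\eta\in(0,\pi/2)$ and $\cos\eta>|\omega|$. Let $\vartheta\in[0,\pi]$ be the polar angle in the $(x_n,z)$-plane, and let $\mathfrak m:=\cH^n\res\pa H$.

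\emph{Step 1: Blow-up.} Let $V$ be the varifold given by $M$ with multiplicity $1$ and $W$ with multiplicity $|\omega|$. By \eqref{e:crit}, $|\delta V(X)|\le n\int|X|\,d\|V\|$ for $X$ tangent to $\pa H$. Radial fields centered on $\pa H$ are tangent, so the monotonicity formula holds at points of $\pa H$.

Take any sequence of scales tending to zero. Along a subsequence, the dilations of $V$ converge to a varifold $V_0$ that is stationary for tangent fields, and $x$ belongs to the plane $S$ for $V_0$-almost every $(x,S)$. We may also assume that the dilations of $\cH^n\res M$ and $\cH^n\res W$ converge to measures $\mu$ and $\mu'$, so that $\|V_0\|=\mu+|\omega|\mu'$. Since $G\cap H\subset E$, the measure $\mu$ is supported in the closed wedge $\{\vartheta\le\eta\}$, and $\mu'=\mathfrak m$ on $\{x_n<0\}$. By monotonicity, $V_0$ has density at least $1$ on $\spt\mu\cap H$, and $\|V_0\|(B_\rho(x))\le C\rho^n$ for $x\in\pa H$. In particular $\mu(\{x_n=z=0\})=0$.

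Testing $V_0$ with fields $\chi(|x|)e_n$ gives $\int\psi(|x|)x_n\,d\|V_0\|=0$ for $0\le\psi\in C_c^\infty(0,\infty)$. Equivalently,
\begin{equation}\label{e:moment}
\int_{\{x_n>0\}}\psi(|x|)\,x_n\,d\|V_0\|=|\omega|\,I_\psi,\qquad I_\psi:=\int_{\{x_n>0\}}\psi(|x|)\,x_n\,d\mathfrak m .
\end{equation}

\emph{Step 2: $\mu(H)=0$.} Let $J:=x_ne-ze_n=(x_n^2+z^2)\nabla\vartheta$, a rotation field. For $f\in C_c^\infty(0,\pi)$ and a radial cutoff $\chi\ge0$, the field $\chi f(\vartheta)J$ is Lipschitz and bounded by $Cz$. It may be used as a test field for $V_0$ in $H$, since cutting it off at height $\delta$ produces an error bounded by $C\mu(\{0<z<2\delta\}\cap\spt\chi)$, which tends to zero. As $\dv_SJ=0$, $J\cdot x=0$ and $x\in S$, we get
\[
\int_{\{z>0\}}\chi\,f'(\vartheta)\,(x_n^2+z^2)\,|\nabla^S\vartheta|^2\,dV_0=0 .
\]
For any $\epsilon>0$ we can choose $f'\ge0$ on $(0,\eta]$ with $f'>0$ on $[\epsilon,\eta]$. Hence $\nabla^S\vartheta=0$ almost everywhere in $H$, and so $f(\vartheta)V_0$ is stationary in $H$ for every smooth $f\ge0$.

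Suppose $x_0\in\spt\mu\cap H$, and let $\Pi:=H\cap\{\vartheta=\vartheta(x_0)\}$. Let $f$ decrease to the indicator function of $\{\vartheta(x_0)\}$, and apply monotonicity at $x_0$ to each $f(\vartheta)V_0$. In the limit, the restriction of $V_0$ to $\Pi$ is stationary in $H$ and has density at least $1$ at $x_0$. By the constancy theorem, $\mu\ge\cH^n\res\Pi$. The left side of \eqref{e:moment} is then at least $I_\psi\cos\eta$, contradicting $\cos\eta>|\omega|$.

\emph{Step 3: Conclusion.} By Step 2 and the inclusion $G\cap H\subset E$, the dilations of $E$ converge to $H$ in $L^1_{loc}$. Lower semicontinuity of the perimeter gives $\mu+\mu'\ge\mathfrak m$, and so
\[
\|V_0\|\ge(1-|\omega|)\mu+|\omega|\mathfrak m .
\]
Since $|\omega|<1$, \eqref{e:moment} implies $\mu(\{x_n>0\})=0$, whence $\mu=0$. The scales were arbitrary. Therefore $0\in\Gamma_1$ and $\cH^n(M\cap B_\rho)=o(\rho^n)$, contradicting Theorem~\ref{t:density}.
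\end{proof}

\section{Proof of the Alexandrov theorem}\label{s:rigid}

We need a strong maximum principle of the kind proved in \cite{Sch}. It follows quickly from \eqref{e:lusin}.

\begin{lemma}\label{l:smp}
If $G$ is an open unit ball with $G\cap H\subset E$ and $\pa G\cap H\cap\Sigma\neq\emptyset$, then $\pa G\cap H\subset\Sigma$.
\end{lemma}

\begin{proof}
Suppose not. Since $\pa G\cap H$ is connected, we find $a\in\pa G\cap H\cap\Sigma$ and rotated coordinates $(x',x_{n+1})$ with the following property. Near $a$ the ball $G$ is the epigraph of a function $u$, and there is a closed disc $D\subset\R^n$, with $a'\in\pa D$, over which the graph of $u$ meets $\Sigma$ only at $a$.

Let $\varphi:=e^{-\kappa|x'-x_D|^2}-e^{-\kappa|a'-x_D|^2}$ be Hopf's barrier, where $x_D$ is the center of $D$. Fix a small closed disc $B$ centered at $a'$, and work in a small closed cylinder over $B$ whose top lies in $G$. For $\kappa$ large and then $\epsilon$ small, the epigraph of $v:=u-\epsilon\varphi$ has mean curvature less than $n$ over $B$, and $\Sigma$ lies strictly below the graph of $v$ on the boundary of the cylinder. Also $v(a')=u(a')$.

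Hence, for all small $y\in\R^n$, the function $x_{n+1}-v(x')-y\cdot x'$ attains its maximum over $\Sigma$ at an interior point of the cylinder. There a translate of the epigraph of $v+y\cdot x'$ touches $\Sigma$ from inside $E$. The vector $y$ is a locally Lipschitz function of the corresponding element of $\cN$. By \eqref{e:lusin}, the touching point is in $M$ for almost every small $y$. The epigraph then has mean curvature at least $n$ at that point, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rigid}]
We may assume $|E|>0$.

\emph{Step 1: Covering.} Let
\[
Z:=\{(a,s)\in M\times(0,\infty):B_s(a-s\nu(a))\cap\Sigma=\emptyset\},\qquad \Psi(a,s):=a-s(\nu(a)-\omega e).
\]
The set $Z$ is relatively closed. On $Z$ we have $s\kappa_i(a)\le1$ for all $i$, and so $s\le1$. We claim that $|E\setminus\Psi(Z)|=0$.

For $x\in E$, the balls $B_s(x-s\omega e)$ contain $x$, increase with $s$, and exhaust $\R^{n+1}$. Let $G$ be the largest one that misses $\Sigma$, let $s$ be its radius, and pick $a\in\pa G\cap\Sigma$. Then $G\cap H\subset E$. If $a\in M$, then $x=\Psi(a,s)\in\Psi(Z)$. If $a\in H\setminus M$, then $x=a+s(u+\omega e)$ with $(a,u)$ in the null set \eqref{e:lusin}, and such points $x$ have measure zero. If $a\in\Gamma$, then $\nu_G(a)\cdot e=\omega-x_{n+1}/s<\omega$, so $\nu_G(a)=-e$ by Proposition~\ref{p:young}. In this case $a\in\Gamma_1$ and $x$ lies vertically above $a$. Such points have measure zero by Theorem~\ref{t:density}. The claim follows.

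\emph{Step 2: Equality in the Heintze--Karcher inequality.} The Jacobian of $\Psi$ on $Z$ is
\[
(1-\omega\,\nu\cdot e)\prod_i(1-s\kappa_i)\le(1-\omega\,\nu\cdot e)(1-s)^n .
\]
Since $\int_M\nu\cdot e=\cH^n(W)$, the area formula gives
\begin{equation}\label{e:hk}
|E|\le\int_Z(1-\omega\,\nu\cdot e)(1-s)^n\le\frac{\cH^n(M)-\omega\cH^n(W)}{n+1}.
\end{equation}
On the other hand, testing \eqref{e:crit} with $\chi(x/R)\,x$, for a cutoff $\chi$, and letting $R\to\infty$ yields
\begin{equation}\label{e:mink}
\cH^n(M)-\omega\cH^n(W)=(n+1)|E| .
\end{equation}
So equality holds in \eqref{e:hk}, and $Z$ has full measure in $M\times(0,1]$. Being closed, $Z$ equals $M\times(0,1]$.

\emph{Step 3: Conclusion.} For each $a\in M$ we now have $B_1(a-\nu(a))\cap H\subset E$, and by Lemma~\ref{l:smp} this set is a component of $E$. By Step 1 these components $E_i$ cover almost all of $E$. Their spherical boundaries cover $M$, lie in $\Sigma$, and overlap in $\cH^n$-null sets.

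If $E_i$ is a cap with contact angle $\theta_i$ and base $W_i$, then $\cos\theta_i\ge\omega$ by Proposition~\ref{p:young}. Each cap satisfies \eqref{e:mink} with $\cos\theta_i$ in place of $\omega$, and each ball satisfies it with an empty base. Summing these identities and comparing with \eqref{e:mink} for $E$, we obtain $\sum_i(\cos\theta_i-\omega)\cH^n(W_i)=0$. So every cap is a $\theta$-cap. There are finitely many components because $|E|<\infty$.
\end{proof}

\section{Droplets under a load}\label{s:load}

From now on $n\ge2$, $\theta\in(0,\pi/2)$, $r:=\sin\theta$ and $\alpha:=1/4$. We write $x=(x_1,x_2,y,z)$ with $y\in\R^{n-2}$, and $(\varrho,\vartheta)$ are polar coordinates in the $(x_1,x_2)$-plane. \emph{Symmetric} means invariant under $x_2\mapsto-x_2$ and under each $y_i\mapsto-y_i$. The small parameter $\beta\ge0$ will eventually be $\pi/k$. The sector $\{|\vartheta|<\beta\}$ is bounded by two \emph{walls}, with outer normals
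\[
d_\pm:=-\sin\beta\,e_1\pm\cos\beta\,e_2 .
\]

\subsection{The cap and the ring}
We use two reference droplets $K$, each with a function $h$ and a set of contact points.

The \emph{cap} is $K=B_1(-\omega e)\cap H$, with $h:=x_1$. Its base has radius $r$. Its contact points are $rd$, for $d\in\{e_1,-e_1,d_+,d_-\}$.

To define the ring, let $K'$ be the $\theta$-cap of radius $R=(n-1)/n$ in the $n$-dimensional space of the variables $(x_1,y,z)$, with center $(Rr,0,-R\omega)$. It has mean curvature $n$. By the analogue of \eqref{e:mink} in one dimension less, its energy is
\begin{equation}\label{e:T}
T:=\cH^{n-1}(\pa K'\cap\{z>0\})-\omega\cH^{n-1}(\pa K'\cap\{z=0\})-n\cH^n(K')=\frac{n}{n-1}\cH^n(K')>0 .
\end{equation}
For $\ell\in[r/2,r]$, the \emph{ring} is $K=\{(h,y,z)\in K'\}$, with $h:=\varrho-\ell/\beta$. We consider it modulo rotation by $2\beta$, so that integrals are taken over one sector. It has one contact point, $(\ell/\beta)e_1$, with direction $d=-e_1$. In the coordinates $(h,\vartheta/\beta,y,z)$ the Euclidean metric is
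\[
dh^2+(\ell+\beta h)^2\,d(\vartheta/\beta)^2+|dy|^2+dz^2 .
\]
This extends smoothly to $\beta=0$, where the ring becomes the straight cylinder over $K'$ with period $2\ell$. The cap and this cylinder are critical for $\cF$.

In both cases let $S:=\overline{\pa K\cap H}$, with outer normal $\nu$. At a contact point $x_0$ with direction $d$, take orthonormal coordinates $\xi\in\R^{n-1}$ on $d^\perp\cap\pa H$, centered at $x_0$. We take $\xi=(x_2,y)$ if $d=\pm e_1$, and mirror-image coordinates for $d_+$ and $d_-$. For a fixed small $\sigma=\sigma(n,\theta)$, near $x_0$ the surface $S$ is a graph
\[
(x-x_0)\cdot d=u(\xi,z)\quad\text{over }B^+_{2\sigma},\qquad \nabla u(0)=(0,-\cot\theta).
\]
We call this the \emph{chart} at $x_0$. For the cap, $-u(\xi,0)$ equals $g(\xi):=r-\sqrt{r^2-|\xi|^2}$. For the ring we denote it by $g_R(\xi)$; it is even and $D^2g_R\ge-C\beta$.

Fix a smooth symmetric vector field $Z$ along $S$, depending smoothly on $(\beta,\ell)$, such that $Z\cdot\nu>0$, $Z$ is horizontal on $\pa S$, and $Z=d$ in each chart. If $w$ is small in $C^1(S)$, the surface $\{x+w(x)Z(x)\}$ bounds a region $K_w$ in $H$. Since $\nu\cdot e\ge\omega>0$ on $S$, the region $K_w$ is a subgraph over its base. This is where the hypothesis $\omega>0$ enters.

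A \emph{load} $P$ is a symmetric assignment of a function $p\in C^\alpha(\R^{n-1})$, supported in $\overline{B'_{\sigma/8}}$, to each contact point. We set $\|P\|:=\max[p]_\alpha$ and $\langle P,\varphi\rangle:=\sum\int p(\xi)\varphi(\xi,0)\,d\xi$, the maximum and the sum being over the contact points. We seek a symmetric $w$ and a number $a$ such that
\begin{equation}\label{e:load}
w\text{ is critical for }\ w\mapsto\cF(K_w)+\langle P,w\rangle-a\int_{K_w}h,\qquad\quad \int_S\bar h\,w=0,
\end{equation}
where $\bar h:=h\,Z\cdot\nu$. In a chart, up to a constant,
\begin{equation}\label{e:chart}
\cF(K_w)=\int\big(\sqrt{1+|\nabla(u+w)|^2}-nw\big)\,d\xi\,dz-\omega\int w(\xi,0)\,d\xi .
\end{equation}
By interior regularity and the natural boundary condition, a small $C^{1,\alpha}$ solution of \eqref{e:load} gives a droplet with
\begin{equation}\label{e:meaning}
H_{K_w}=n+ah,\qquad p_{K_w}=p(\xi)\ \text{ in each chart},\qquad p_{K_w}=0\ \text{ elsewhere}.
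\end{equation}

\begin{lemma}\label{l:ift}
For the cap there are $\delta,C>0$, depending on $n$ and $\theta$, such that for $\|P\|+\beta\le\delta$ problem \eqref{e:load} has a unique small solution, and
\[
\|w\|_{C^{1,\alpha}}+|a|\le C(\|P\|+\beta).
\]
The pair $(w,a)\in C^1\times\R$ depends continuously on the parameters, and on $P$ with respect to uniform convergence. There is $\ell_0\in(r/2,r)$ such that the same holds for the ring when $\ell$ ranges in a compact interval $I\subset[\ell_0,r)$, with $\delta$ and $C$ depending also on $I$.
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be the space of symmetric functionals $\varphi\mapsto\int_S(f\cdot\nabla\varphi+f_0\varphi)+\int_{\pa S}f_1\varphi$ with $C^\alpha$ coefficients, with the quotient norm. Problem \eqref{e:load} has the form $\mathcal G(w,a)=(-P,0)$. Here $\mathcal G$ maps a neighborhood of zero in $C^{1,\alpha}_{sym}\times\R$ smoothly to $\mathcal Y\times\R$, depends smoothly on $(\beta,\ell)$, and satisfies $\mathcal G(0,0)=O(\beta)$. By Schauder theory for conormal problems \cite{Lie}, $\cL:=D\mathcal G(0,0)$ is Fredholm of index zero. We show that it is injective when $\beta=0$.

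In that case $\cL(w,a)=(Q(w,\cdot)-a\bar h,\int_S\bar hw)$, where $Q$ is the second variation of $\cF$. For the cap, $w$ is in the kernel of $Q$ exactly when $v:=wZ\cdot\nu$ solves the Jacobi problem (see \cite{RSo})
\[
\Delta_Sv+nv=0\ \text{ in }S,\qquad \pa_tv=v\cot\theta\ \text{ on }\pa S,
\]
where $t\in[0,\theta]$ is the distance from the pole. Expand $v$ in spherical harmonics of $\mathbb S^{n-1}$. In degree $0$ the regular solution is $\cos t$, which violates the boundary condition. In degree $1$ it is $\sin t$, which satisfies it. As $\sin t>0$, zero is the lowest eigenvalue in degree $1$, so all eigenvalues in higher degrees are positive. Thus the symmetric part of the kernel is spanned by $v=\nu\cdot e_1$.

For the cylinder, expand in the functions $\cos(\pi jx_2/\ell)$. For $j=0$, the same computation on $K'$ leaves only $v=\nu\cdot e_1$. A mode with $j\ge1$ is in the kernel only if $-(\pi j/\ell)^2$ is one of the finitely many negative eigenvalues of the Jacobi problem of $K'$. This happens for finitely many $\ell\in[r/2,r]$. We choose $\ell_0$ so that $[\ell_0,r)$ contains none of them.

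In both cases the kernel element $w_0$ with $w_0Z\cdot\nu=\nu\cdot e_1$ has $\int_S\bar hw_0=\int_Sx_1\,\nu\cdot e_1=|K|\neq0$. If $\cL(w,a)=0$, testing with $w_0$ gives $a=0$, and then $w=0$. So $\cL$ is invertible, uniformly for small $\beta$, and the inverse function theorem gives existence, uniqueness and the estimate. Continuity follows from uniqueness and the compactness of $C^{1,\alpha}\subset C^1$.
\end{proof}

\subsection{The response near a contact point}
For $p$ as above, let $U[p]$ be the harmonic function in $B^+_\sigma$ that vanishes on the spherical boundary and has $-\pa_\zeta U[p]=p$ on $B'_\sigma$. We write $B':=\overline{B'_{\sigma/2}}$, and we regard $U[p]$ and $w$ also as functions of $\xi\in B'$.

\begin{lemma}\label{l:local}
In the setting of Lemma~\ref{l:ift}, let $p$ be the entry of $P$ at a given contact point, and suppose $\spt p\subset\overline{B'_\tau}$ with $\tau\le\sigma/8$. Let $P^0$ be obtained from $P$ by deleting $p$ and its mirror image, if any. Let $w$ and $w^0$ be the solutions for $P$ and $P^0$. Then, on $B'$,
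\[
w=w^0-r^{-2}U[p]+\psi,
\]
where
\[
\|w^0\|_{C^2(B')}\le C(\|P^0\|+\beta),\qquad \|\psi\|_{C^{1,\alpha}(B')}\le C(\tau^\alpha+\|P\|+\beta)\,[p]_\alpha .
\]
The constants have the same dependence as in Lemma~\ref{l:ift}.
\end{lemma}

\begin{proof}
In the chart, the graphs of $u$ and $u+w^0$ both have contact angle $\theta$, and their mean curvatures are smooth functions of position that differ by $O(\|P^0\|+\beta)$. The bound on $w^0$ follows from Lemma~\ref{l:ift} and local boundary Schauder estimates.

Since $\mathcal G^{-1}$ is smooth, $(w-w^0,a-a^0)$ differs from $\cL^{-1}(P^0-P,0)$ by at most $C(\|P\|+\beta)[p]_\alpha$. It remains to approximate this linear response. By \eqref{e:chart}, the second variation in the chart is $\int A\nabla v\cdot\nabla\varphi\,d\xi\,dz$, where $A$ is the Hessian of $\sqrt{1+|\cdot|^2}$ at $\nabla u$. In particular $A(0)=\mathrm{diag}(r,\dots,r,r^3)$. Hence $v_0(\xi,z):=-r^{-2}U[p](\xi,z/r)$ satisfies
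\[
\int A(0)\nabla v_0\cdot\nabla\varphi\,d\xi\,dz=-\int p\,\varphi(\xi,0)\,d\xi
\]
for $\varphi$ vanishing near the curved boundary of its domain. Write $Y=(\xi,z)$. As $|p|\le\tau^\alpha[p]_\alpha$, the standard estimates for single layer potentials give
\[
[\nabla v_0]_\alpha\le C[p]_\alpha,\qquad \|v_0\|_{C^1}\le C\tau^\alpha[p]_\alpha,\qquad |D^2v_0(Y)|\le \frac{C\tau^\alpha[p]_\alpha}{|Y|}\quad\text{for }|Y|\ge2\tau .
\]
Since $|A(Y)-A(0)|\le C|Y|$, considering separately $|Y|\le4\tau$ and $|Y|\ge2\tau$ yields
\[
\|(A-A(0))\nabla v_0\|_{C^\alpha}\le C\tau^\alpha[p]_\alpha .
\]
Let $v$ be $v_0$ times a fixed symmetric cutoff equal to $1$ near $B'$, copied to the mirror chart if there is one. The terms coming from the cutoff, and $\int\bar hv$, obey the same bound. So $\cL(v,0)=(P^0-P,0)+O(\tau^\alpha[p]_\alpha)$ in $\mathcal Y\times\R$. Applying $\cL^{-1}$ completes the proof.
\end{proof}

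\subsection{A compressed cap is narrower}
Let
\[
\cP_\tau:=\{p\in C^\alpha(\R^{n-1}):\ p\ge0,\ \spt p\subset\overline{B'_\tau},\ [p]_\alpha\le\tau\}.
\]
This set is convex and compact for uniform convergence. For $q\in\cP_\tau$ even in each $y_i$, let $w^q$ be the solution for the cap with $\beta=0$, with load $q$ at $d_\pm$ and no load at $\pm e_1$.

\begin{lemma}\label{l:stiff}
If $\tau$ is small, depending on $n$ and $\theta$, then $-\int q\,w^q\,d\xi\ge\big(\int q\,d\xi\big)^2$ for all such $q$.
\end{lemma}

\begin{proof}
Consider any sequence $\tau\to0$ with nonzero $q\in\cP_\tau$, and write $w=w^q$. Since $\|w\|_{C^1}+|a|\le C\tau$, equation \eqref{e:load} gives
\begin{equation}\label{e:lin}
Q(w,\varphi)+\langle P,\varphi\rangle=a\int_S\bar h\varphi+O\big(\tau\|w\|_{H^1}\|\varphi\|_{H^1}\big).
\end{equation}
A fixed $\varphi$ that vanishes on $\pa S$ and has $\int\bar h\varphi\ne0$ shows that $|a|\le C\|w\|_{H^1}$. As $n\ge2$, points of $S$ have zero capacity. So there are functions $\varphi$ equal to $1$ on the support of $P$ with $\|\varphi\|_{H^1}\to0$, and these give
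\[
\int q=o(\|w\|_{H^1}).
\]
Let $(\hat w,\hat a)$ be a weak limit of $(w,a)/\|w\|_{H^1}$. Then $Q(\hat w,\varphi)=\hat a\int\bar h\varphi$ for all $\varphi$ vanishing near the contact points, and hence for all $\varphi\in H^1$ by density. Also $\int\bar h\hat w=0$. By elliptic regularity and the injectivity of $\cL$, $\hat w=0$. Thus the norms of $w$ in $L^2(S)$ and $L^2(\pa S)$ are $o(\|w\|_{H^1})$, and so $Q(w,w)\ge c\|w\|_{H^1}^2$ eventually. Taking $\varphi=w$ in \eqref{e:lin}, we find that eventually
\[
-2\int qw\ge\frac c2\|w\|^2_{H^1}\ge2\Big(\int q\Big)^2 .\qedhere
\]
\end{proof}

\section{The contact problem}\label{s:contact}

By Lemma~\ref{l:local}, a pressure $p$ between two droplets opens the gap between them by a multiple of $U[p]$, to leading order. We now find a pressure that acts only where the resulting gap is smallest.

\begin{lemma}\label{l:contact}
For every $\Lambda\ge1$ there are $\epsilon,\tau_0>0$ with the following property. Let $\tau\le\tau_0$ and $t\in[0,\tau^3]$, and let $V=V_1+V_2$ on $B'$, where
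\begin{equation}\label{e:adm}
\Lambda^{-1}\le D^2V_1\le\Lambda,\qquad |\nabla V_1(0)|+\|V_2\|_{C^{1,\alpha}}\le\epsilon\tau .
\end{equation}
Then there is $p=\Pi(V,t)\in\cP_\tau$ such that:
\begin{enumerate}
\item[(i)] $V+U[p]$ attains its minimum over $B'$ at every point of $\spt p$;
\item[(ii)] $p=0$ if $t=0$, while $\int p\ge F(\tau)$ if $t=\tau^3$, where $F(\tau)>0$ does not depend on $V$;
\item[(iii)] $\Pi$ is continuous for uniform convergence, and $p$ has every reflection symmetry of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi:=t+\min V-V$. Let $U$ minimize the Dirichlet energy in $B_\sigma^+$ among functions that vanish on the spherical boundary and lie above $\phi$ on $B'$. By truncation, $0\le U\le t$. We define $p:=-\pa_\zeta U(\cdot,0)$. It is nonnegative and supported in the coincidence set $\{U=\phi\}$, which gives (i).

If $|\xi|\ge\tau/2$ and $\epsilon,\tau_0$ are small, then $V(\xi)-V(0)\ge|\xi|^2/(2\Lambda)-\epsilon\tau|\xi|>\tau^3$. So $\phi(\xi)<0$, and the coincidence set lies in $B'_{\tau/2}$.

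Let $\xi_0$ be a coincidence point, and put $\rho:=\tau^{3/2}$ and $A:=\rho^{1-\alpha}+\epsilon\tau$. On $B'_\rho(\xi_0)$ we have $[\nabla\phi]_\alpha\le CA$. Also $t\le\rho^2\le A\rho^{1+\alpha}$. Since $\phi(\xi_0)\ge0$ and $\phi\le t$, it follows that $|\nabla\phi(\xi_0)|\le CA\rho^\alpha$. The estimate \eqref{e:signorini}, applied to $\rho^{-1-\alpha}U((\xi_0,0)+\rho\,\cdot)$, now gives
\[
\rho^{-\alpha}\sup|p|+[p]_\alpha\le CA\qquad\text{on }B'_{\rho/2}(\xi_0).
\]
As $p$ vanishes off the coincidence set, we obtain the global bound $[p]_\alpha\le CA=C(\tau^{1/8}+\epsilon)\tau$. This is at most $\tau$ for small $\epsilon$ and $\tau_0$. Hence $p\in\cP_\tau$.

If $t=0$, then $U=0$. If $t=\tau^3$, then $\max U\ge\tau^3$. By compactness of $\cP_\tau$, $U[p]\to0$ uniformly when $\int p\to0$, so (ii) holds. Finally, $U$ is unique, and it depends continuously on $\phi$ in the uniform norm by the comparison principle. Together with the compactness of $\cP_\tau$, this gives (iii).
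\end{proof}

\section{Counterexamples in the hydrophilic regime}\label{s:counter}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
We place $N$ caps along the axis of the sector $\{|\vartheta|<\beta\}$, with $\beta=\pi/k$, and number them outward. The ring is droplet number $N+1$.

\emph{Step 1: Constants.} Fix $\Lambda$ such that the Hessians of $r^2g$ and $\frac{r^2}2(g+g_R)$ lie between $2/\Lambda$ and $\Lambda/2$ on $B'$ for small $\beta$. Let $\epsilon$ be given by Lemma~\ref{l:contact}. We choose the remaining constants in the following order.
\begin{itemize}
\item $\tau>0$ is small, depending only on $n$ and $\theta$.
\item $\ell_-\in[\ell_0,r)$ satisfies $r-\ell_-\le\min\{\tau,F(\tau)/2\}$.
\item $F_*>0$ is such that $\|w^q\|_\infty\le(r-\ell_-)/2$ whenever $q\in\cP_\tau$ and $\int q<F_*$. It exists by compactness of $\cP_\tau$ and Lemma~\ref{l:ift}.
\item $N$ satisfies $NF_*\ge2T$, with $T$ as in \eqref{e:T}.
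\item $\ell_+\in(\ell_-,r)$ satisfies $N(r-\ell_+)\le T/4$. We set $I:=[\ell_-,\ell_+]$.
\item $\tau'\in(0,\tau)$ is small, depending on all of the above.
\item $k$ is large, depending on all of the above.
\end{itemize}
Below, $C$ depends only on $n$ and $\theta$, and $C_I$ depends also on $I$. The symbol $o(1)$ denotes a quantity that tends to zero as $\tau'+\beta\to0$, uniformly in the unknowns, with the earlier constants fixed.

\emph{Step 2: The unknowns.} These are $\ell\in I$ and, for $j=1,\dots,N$,
\[
(q_j,s_j)\in\cP_\tau\times[0,\tau^3],\qquad (p_j,t_j)\in\cP_{\tau'}\times[0,\tau'^3],
\]
where $q_j$ is even in each $y_i$ and $p_j$ is even in every coordinate. They form a compact convex set $\mathcal K$. Put $p_0:=0$, $F_j:=\int q_j$ and $f_j:=\int p_j$.

Load the $j$-th cap with $q_j$ at $d_\pm$, with $p_j$ at $e_1$, and with $p_{j-1}$ at $-e_1$. Load the ring with $p_N$. Lemma~\ref{l:ift} gives solutions $(w_j,a_j)$ for $j=1,\dots,N+1$. On $B'$ define the gap functions
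\begin{align*}
\gamma_j&:=g-w_j&&\text{in the chart at }d_+,\\
\tilde\gamma_j&:=(g-w_j)+(g-w_{j+1})&&\text{in the charts at }e_1\text{ and }-e_1\text{ respectively},
\end{align*}
with $g_R$ in place of the second $g$ when $j=N$. We translate the $j$-th cap by $c_je_1$, where
\[
c_{N+1}:=\ell/\beta+r,\qquad c_j:=c_{j+1}-2r+\min\tilde\gamma_j .
\]
Then, over $B'$, the distance in the direction $e_1$ between the contact lines of droplets $j$ and $j+1$ is $\tilde\gamma_j-\min\tilde\gamma_j$. The extent of the $j$-th base in the directions $d_\pm$, and the distance from its center to the walls, are respectively
\[
b_j:=r-\min\gamma_j,\qquad \ell_j:=c_j\sin\beta=\ell+O(N\beta)=\ell+o(1).
\]

\emph{Step 3: A fixed point.} Set
\[
V_j:=r^2\gamma_j-U[q_j],\qquad \tilde V_j:=\tfrac{r^2}{2}\tilde\gamma_j-U[p_j].
\]
By Lemma~\ref{l:local}, $V_j=r^2(g-w^0)-r^2\psi$ with $\|w^0\|_{C^2}\le C(\tau'+\beta)$ and $\|\psi\|_{C^{1,\alpha}}\le C\tau^{1+\alpha}$. So $V_j$ satisfies \eqref{e:adm} with parameter $\tau$.

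Now apply Lemma~\ref{l:local} to both droplets at the contact carrying $p_j$. The two functions $w^0$ have $C^2$ norm at most $C\tau+C_I\beta$, and their gradients vanish at $0$ by symmetry. The two remainders have norm at most $(C\tau^\alpha+C_I(\tau'^\alpha+\beta))\tau'$. So $\tilde V_j$ satisfies \eqref{e:adm} with parameter $\tau'$.

Let $\lfloor\cdot\rceil$ denote the nearest point projection onto the interval in which the relevant unknown ranges. By Lemmas~\ref{l:ift} and~\ref{l:contact}, the assignments
\begin{gather*}
q_j\mapsto\Pi(V_j,s_j),\qquad p_j\mapsto\Pi(\tilde V_j,t_j),\qquad \ell\mapsto\lfloor\ell-a_{N+1}\rceil,\\
s_j\mapsto\lfloor s_j+b_j-\ell_j\rceil,\qquad t_j\mapsto\Big\lfloor t_j+2\sin\beta\sum_{i\le j}F_i-f_j\Big\rceil
\end{gather*}
define a continuous map of $\mathcal K$ into itself. Schauder's theorem provides a fixed point, which we consider from now on. By Lemma~\ref{l:contact}(i),
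\begin{equation}\label{e:compl}
\gamma_j=\min\gamma_j\ \text{ on }\spt q_j,\qquad \tilde\gamma_j=\min\tilde\gamma_j\ \text{ on }\spt p_j .
\end{equation}

\emph{Step 4: The caps fit between the walls.} By continuity and compactness, $\|w_j-w^{q_j}\|_{L^\infty(B')}=o(1)$ in the chart at $d_+$. Since $r-b_j\le\gamma_j(0)=-w_j(0)$, we have
\begin{equation}\label{e:up}
r-b_j\le\|w^{q_j}\|_\infty+o(1).
\end{equation}
On $\spt q_j$, \eqref{e:compl} gives $r-b_j=g-w_j\ge-w_j$. Integrating against $q_j$ and using Lemma~\ref{l:stiff}, we get
\begin{equation}\label{e:down}
r-b_j\ge F_j-o(1)\qquad\text{if }F_j>0 .
\end{equation}
Suppose $s_j=\tau^3$. Then $F_j\ge F(\tau)$, and the fixed point equation gives $b_j\ge\ell_j$. Hence $r-b_j\le r-\ell_-+o(1)\le F(\tau)/2+o(1)$, contradicting \eqref{e:down}. If $0<s_j<\tau^3$, then $b_j=\ell_j$. If $s_j=0$, then $q_j=0$ and $b_j\le\ell_j$. In all cases,
\begin{equation}\label{e:wall}
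b_j\le\ell_j,\qquad\text{with equality if }q_j\ne0 .
\end{equation}

\emph{Step 5: The caps are in equilibrium.} We claim that
\begin{equation}\label{e:forces}
f_j=2\sin\beta\sum_{i\le j}F_i\qquad\text{for }j=1,\dots,N.
\end{equation}
This is the fixed point equation if $0<t_j<\tau'^3$. If $t_j=0$, then $f_j=0$, and the fixed point equation says that the right side is at most $0$; so both sides vanish. If $t_j=\tau'^3$, then $F(\tau')\le f_j\le2\sin\beta\sum F_i\le CN\beta$, which is false for large $k$. This proves the claim.

Apply \eqref{e:fv} and \eqref{e:meaning} to the $j$-th cap with $X=e_1$. The left side is zero by translation invariance. In each chart, $d\cdot\nu_\Omega\,d\cH^{n-1}=d\xi$. By \eqref{e:compl}, $\nu_\Omega=d_\pm$ on the support of the wall loads, and $d_\pm\cdot e_1=-\sin\beta$. Therefore
\[
a_j|K_{w_j}|=f_j-f_{j-1}-2F_j\sin\beta=0 .
\]
So each cap has mean curvature $n$.

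\emph{Step 6: The ring is in equilibrium.} Let $K=K_{w_{N+1}}$ have base $\Omega$, and take $X=\nabla\varrho$, so that $DX=\varrho^{-1}e_\vartheta\otimes e_\vartheta$. On the ring, $\varrho^{-1}=(\beta/\ell)(1+O(\beta))$. Moreover, one period of $K$ is $o(1)$-close in $C^1$ to a cylinder of length $2\ell$ over $K'$. Hence, integrating over one period,
\[
\delta\cF(K)[X]=\int_{\pa K\cap H}\frac{1-(\nu_K\cdot e_\vartheta)^2}{\varrho}-\omega\int_\Omega\frac1\varrho-n\int_K\frac1\varrho=2\beta\,(T+o(1)).
\]
On the support of the load, $X=e_1+O(\beta)$ and $d=-e_1$. So \eqref{e:fv} and \eqref{e:meaning} give
\[
a_{N+1}\int_K\dv(hX)=2\beta\,(T+o(1))-f_N\,(1+o(1)),
\]
where $\dv(hX)=1+h/\varrho>0$. Thus $a_{N+1}>0$ if $f_N\le\beta T$, and $a_{N+1}<0$ if $f_N\ge3\beta T$.

Suppose $\ell=\ell_-$. By \eqref{e:wall} and \eqref{e:up}, $\|w^{q_j}\|_\infty\ge r-\ell_--o(1)$, so $F_j\ge F_*$ for every $j$. By \eqref{e:forces}, $f_N\ge4T\sin\beta\ge3\beta T$. Then $a_{N+1}<0$, contradicting $\ell=\lfloor\ell-a_{N+1}\rceil$.

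Suppose $\ell=\ell_+$. By \eqref{e:wall} and \eqref{e:down}, $F_j\le r-\ell_++o(1)$ for every $j$. So $f_N\le2\beta(T/4+o(1))\le\beta T$. Then $a_{N+1}>0$, again a contradiction.

Hence $\ell$ is interior to $I$, and the fixed point equation gives $a_{N+1}=0$. The ring has mean curvature $n$.

\emph{Step 7: Conclusion.} Let $E$ be the union of the ring, the $N$ translated caps, and their rotations by multiples of $2\pi/k$. We check that the bases are disjoint.

Each contact line is within $C\tau$ of its reference position. Outside the piece parametrized by $B'$ in the chart at $d_\pm$, the contact line of the $j$-th cap satisfies
\[
(x-c_je_1)\cdot d_\pm\le r-c\sigma^2+C\tau<r-2\tau<\ell_j .
\]
Together with \eqref{e:wall}, this shows that its base lies in the sector. Next, $|c_{j+1}-c_j-2r|\le C\tau$. So nonconsecutive droplets in the sector are far apart, and consecutive bases could meet only over $B'$, in the charts facing each other. There they do not overlap, by the choice of $c_j$.

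By \eqref{e:meaning}, the pressure is nonzero only on the supports of the loads. By \eqref{e:compl}, a point with $p_j(\xi)>0$ lies on the contact lines of both droplets $j$ and $j+1$, and both have pressure $p_j(\xi)$ there. By \eqref{e:compl} and \eqref{e:wall}, a point with $q_j(\xi)>0$ lies on a wall. The $j$-th cap of the adjacent sector is the mirror image of the given one in that wall, so it has the same pressure at that point.

Lemma~\ref{l:glue} shows that $E$ satisfies \eqref{e:crit}. The ring is a nonconvex component of $E$.
\end{proof}

\subsection{An explicit example}\label{ss:explicit}
For small angles, one cap and one ring suffice. Let $\theta_0\in(0,\pi/2)$ and $b:=\sin\theta_0$, and take the $\theta_0$-cap of radius $1$ with base $\{|x'|<b\}$. We surround it by a radial graph $z=f(\varrho)$, where now $\varrho=|x'|\ge b$, defined by
\[
f(b)=0,\qquad \sin\varphi:=\frac{-f'}{\sqrt{1+f'^2}}=\varrho-2b^n\varrho^{1-n}.
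\]
Its mean curvature is $\varrho^{1-n}(\varrho^{n-1}\sin\varphi)'=n$, and its contact angle at $\varrho=b$ is $\theta_0$. The function $\varrho-2b^n\varrho^{1-n}$ is increasing and strictly concave, so its inverse $\varrho(s)$ has a positive, strictly increasing derivative. In terms of $\varphi$, the height is
\[
f=-\int_{-\theta_0}^{\varphi}\varrho'(\sin t)\,\sin t\,dt .
\]
It increases for $\varphi<0$, decreases for $\varphi>0$, and is negative at $\varphi=\theta_0$. So the graph returns to $\pa H$ at a unique angle $\Theta(\theta_0)\in(0,\theta_0)$, which depends continuously on $\theta_0$. By Lemma~\ref{l:glue}, the union of the two droplets satisfies \eqref{e:crit} with $\omega=\cos\Theta(\theta_0)$. This covers all sufficiently small $\theta$.

For $n=2$, in the limit $\theta_0\to\pi/2$ we have $2\varrho'(s)=1+s/\sqrt{s^2+8}$, and at $\varphi=\pi/3$
\[
2f=\frac12-\int_{-\pi/2}^{\pi/3}\frac{\sin^2t}{\sqrt{8+\sin^2t}}\,dt\ge\frac12-\frac{5\pi}{12\sqrt8}>0 .
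\]
So $\Theta(\theta_0)>\pi/3$ for $\theta_0$ close to $\pi/2$, and every $\theta\in(0,\pi/3]$ is attained.

\end{document}
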